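# Absence of Dynamically Stable Vortices in Uniformly Pumped Exciton-Polariton Condensates with Repulsive or Attractive Three-Body Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the open-dissipative Gross–Pitaevskii equation with binary and three-body interactions, coupled to an exciton reservoir, in a bounded two-dimensional cavity under uniform pumping. Repulsive three-body interactions were recently reported to make vortices stable in this model. We prove that no persistent vortex state is stable in the energy norm, for any interaction strength and any pump above threshold. An exact identity shows that density holes leave a positive mean gain, which amplifies short waves at an explicit rate. A generic solution therefore either relaxes to a vortex-free state or has unbounded kinetic energy. With hard walls, a generic global solution has kinetic energy of order at least $t/\ln t$ along a sequence of times. In a periodic box, a short-wave seed of amplitude $\varepsilon$ limits the lifetime of any stationary vortex pattern to order $\ln(1/\varepsilon)$.

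## I. Introduction

Exciton-polariton condensates are sustained by a balance between cavity loss and stimulated scattering from a pumped reservoir [1,2]. Their standard mean-field description couples a Gross–Pitaevskii (GP) equation to a rate equation for the reservoir [3]. A basic question is whether this model supports stable quantized vortices.

Smirnov *et al.* [4] obtained the stability criterion for the uniform state and an asymptotic theory of dark solitons. Liew *et al.* [5] estimated a range of pump powers in which vortices are stable, and found long-lived vortex states in periodic simulations. Multivortex states were also simulated by Gladilin and Wouters [6]. On the rigorous side, Antonelli *et al.* [7] proved global existence for the cubic model on a circle, with an exponential energy bound, and left open the existence of a global attractor.

Raman, Radha, Mishra and Muruganandam [8] added a three-body interaction of strength $\chi$. From a soliton ansatz and finite-time simulations, they concluded that $\chi>0$ supports stable vortex–antivortex pairs and necklaces, whereas $\chi<0$ leads to boundary-driven disintegration. These studies do not decide whether a vortex state of the full system is stable against all small perturbations.

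In this work we settle that question for uniformly pumped bounded cavities, without an ansatz or an expansion in the dissipation. The answer is negative for every $\chi$. We also determine what replaces stability: a dichotomy for generic solutions, a heating rate in the presence of walls, and a lifetime bound whose logarithmic order is optimal. The stabilization seen in Ref. [8] can thus only be a difference between finite lifetimes.

The mechanism is spatial hole burning, known in lasers since Tang, Statz and deMars [9]. An instability of polariton modes that exploit unsaturated gain was discussed for trapped condensates by Borgh *et al.* [10]. That high-frequency modes feel the spatial mean of the damping is familiar from Sjöstrand's work on damped waves [11]. We also borrow a Szegő-type trace argument [12], the Baire-category route to unbounded orbits [13], and geometric optics in the Wiener algebra [14].

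Section II introduces the model and derives the gain–loss identity. Section III treats short-wave perturbations of an arbitrary solution. Section IV proves the instability and heating theorems, and Sec. V bounds the vortex lifetime. Section VI concludes. The Appendix treats the initial-value problem.

## II. The mean-field model

We consider

$$
i\psi_t=H\psi+W\psi,\qquad n_t=P-(\gamma_R+R\rho)\,n, \tag{1}
$$

where $H=-\tfrac12\nabla^2$, $\rho=|\psi|^2$ and

$$
W=V(\mathbf r)+f(\rho)+U(n)+\tfrac i2(Rn-\gamma_C),\qquad f(\rho)=\rho-1+\chi(\rho^2-1).
$$

The rates $\gamma_C,\gamma_R,R$ are positive, $\chi$ is any real number, $U$ is any real polynomial, and $V$ is any real $C^1$ potential. The pump is uniform and above the threshold $P_{\rm th}=\gamma_C\gamma_R/R$. We normalize the uniform condensate density to one, so that

$$
n_*=\gamma_C/R,\qquad P=(\gamma_R+R)\,n_* .
$$

The dimensionless model of Ref. [8] is the case $V=0$, $U=g_R(m_R+m_R^2)$, with $m_R=n-n_*$.

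The cavity $\Omega$ is either a periodic box, or a rectangle or smooth bounded connected domain with Dirichlet (hard-wall) or Neumann conditions. We write $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot\rangle$ for the spatial mean. The energy space $\mathcal H$ is $H^1_0$ for hard walls and $H^1$ otherwise. The operator $H$ has real orthonormal eigenfunctions $e_j$ with eigenvalues $\lambda_j\uparrow\infty$.

We fix an initial reservoir $n_0\in H^1\cap C(\bar\Omega)$ with $\min n_0>0$. Equation (1) gives

$$
0<n\le n_+:=\max(\|n_0\|_\infty,P/\gamma_R),\qquad \tfrac{d}{dt}\langle\rho+n\rangle=P-\gamma_C\langle\rho\rangle-\gamma_R\langle n\rangle ,
$$

so the particle number stays bounded. The following facts are proved in the Appendix.

**Proposition 1.**

(a) Each $\psi_0\in\mathcal H$ has a unique maximal solution, with $\psi\in C_t\mathcal H\cap L^6_{t,\rm loc}C(\bar\Omega)$. It depends continuously on $\psi_0$ on compact time intervals. It ceases to exist in finite time only if $\|\nabla\psi\|$ is unbounded.

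(b) If $\|\nabla\psi\|\le M$ on $[0,T]$, then on every subinterval $I$ of length at most one,

$$
\|\psi\|_{L^6(I;L^\infty)}\le C,\qquad \|\mathbf 1_{H>\Lambda}\psi\|_{L^6(I;L^\infty)}\le C\Lambda^{-1/40}\quad(\Lambda\ge1).
$$

The constant depends on $M$ and on bounds for the data, but not on $T$ or $I$. Among such solutions, convergence in $C_tL^2$ therefore implies convergence in $L^6_tL^\infty$.

(c) If $\chi\ge0$, all solutions are global and $\|\nabla\psi(t)\|\le Ce^{Ct}$, uniformly for bounded sets of data.

### A. Gain–loss balance

Define the accumulated mean gain and the inhomogeneity of the reservoir,

$$
G(t)=\frac12\int_0^t\langle Rn-\gamma_C\rangle\,ds,\qquad D(t)=(\gamma_R+R)\Big\langle\frac{(n-n_*)^2}{n}\Big\rangle\ge0 .
$$

We also use a variant of Volterra's predator–prey functional,

$$
\Phi=\big\langle\rho+n-n_*-n_*\ln(n/n_*)\big\rangle\ge\langle\rho\rangle .
$$

Since $\frac{d}{dt}\langle\rho\rangle=R\langle(n-n_*)\rho\rangle$, the terms containing $\rho$ cancel in $\dot\Phi$:

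$$
\dot\Phi=\big\langle(n-n_*)(P/n-\gamma_R)\big\rangle=R\langle n-n_*\rangle-D .
$$

The second equality uses $P/n-\gamma_R=R-(\gamma_R+R)(n-n_*)/n$. Every solution thus obeys

$$
\boxed{\,2G(t)=\int_0^tD\,ds+\Phi(t)-\Phi(0)\ \ge\ \int_0^tD\,ds-\Phi(0).\,} \tag{2}
$$

Neither $\chi$, $U$ nor $V$ appears in this identity.

### B. Steady states

If $\rho$ and $n$ are independent of time, then $n=P/(\gamma_R+R\rho)$. Equation (2) gives $G(t)=\Gamma t$, with

$$
\Gamma=\frac D2=\frac{\gamma_CR}{2}\Big\langle\frac{(1-\rho)^2}{\gamma_R+R\rho}\Big\rangle . \tag{3}
$$

Hence $\Gamma>0$ unless $\rho\equiv1$.

## III. Asymptotic description of short-wave perturbations

We now show that short waves collect the gain $G$, whatever the shape of the cavity. Fix a solution $(\psi,n)$ on $[0,T]$ and any $\varepsilon>0$. Let $(\psi_j,n_j)$ be the solution with data

$$
(\psi_0+\alpha_je_j,\;n_0),\qquad \alpha_j=\varepsilon/\sqrt{2\lambda_j}.
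$$

The perturbation has gradient norm $\varepsilon$, and its $L^2$ norm tends to zero.

**Proposition 2.** If the norms $\|\nabla\psi_j\|$ are bounded on $[0,T]$ uniformly for all large $j$, then

$$
\limsup_{j\to\infty}\|\nabla\psi_j(T)\|\ge \varepsilon\, e^{G(T)}/\sqrt2 . \tag{4}
$$

The proof occupies the next three subsections.

### A. Reduction to the linearized equations

Put $u_j=(\psi_j-\psi)/\alpha_j$ and $m_j=(n_j-n)/\alpha_j$. By the mean value formula, $(u_j,m_j)$ solves a real-linear system with data $(e_j,0)$. Its coefficients are polynomials in $n,n_j$ and, to degree at most four, in $\psi,\psi_j$ and their conjugates. They are bounded in $L^1_tL^\infty$ by Proposition 1(b).

Gronwall's inequality then bounds $(u_j,m_j)$ in $C_tL^2$. Therefore $\psi_j\to\psi$ in $C_tL^2$, and hence in $L^6_tL^\infty$. The rate equation gives $n_j\to n$ uniformly.

The coefficients thus converge in $L^1_tL^\infty$. Up to an error $o(1)$ in $C_tL^2$, the pair $(u_j,m_j)$ equals the solution with data $(e_j,0)$ of

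$$
iu_t=(H+A)u+B\bar u+Zm,\qquad m_t=-(\gamma_R+R\rho)m-2Rn\,{\rm Re}(\bar\psi u). \tag{5}
$$

Here $A=W+\rho f'(\rho)$, $B=\psi^2f'(\rho)$ and $Z=(U'(n)+iR/2)\psi$. All three belong to $L^1_tC(\bar\Omega)$, and ${\rm Im}\,A=\frac12(Rn-\gamma_C)$.

### B. Decoupling of the reservoir

Let $S(t,s)$ be the propagator of $iu_t=(H+A)u$, and set $v_j=S(t,0)e_j$. We claim that the solution of Eq. (5) is $(v_j,0)+o(1)$ in $C_tL^2$.

In the variables $(e^{itH}u,m)$, Eq. (5) has a bounded generator whose norm is integrable in time. By Gronwall's inequality it suffices to show that, in $L^2$ and uniformly for $t\le T$,

$$
\int_0^te^{isH}B\bar v_j\,ds\to0,\qquad \int_0^tn\bar\psi\,v_j\,ds\to0. \tag{6}
$$

Write $v_j=e^{-isH}z_j(s)$. The functions $z_j$ are bounded and equicontinuous in $L^2$. For each $s$ they tend weakly to zero, because $e_j$ does. Approximate $z_j$, $B$ and $n\bar\psi$ by step functions of time. Then Eq. (6) follows once we know that, for an interval $I$ and a fixed bounded function $b$, the operators

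$$
\int_Ie^{-isH}ds\qquad\text{and}\qquad K=\int_Ie^{isH}\,b\,e^{isH}ds
$$

are compact. The first has eigenvalues of modulus at most $2/\lambda_j$. For the second, $Y=HK+KH=-i[e^{isH}be^{isH}]_{\partial I}$ is bounded. Comparing matrix elements gives

$$
K=\int_0^\infty e^{-\tau(H+1)}(Y+2K)\,e^{-\tau(H+1)}d\tau ,
$$

which is a norm-convergent integral of compact operators. This proves the claim.

### C. Mean amplification

Let $\Pi$ project onto the eigenvalues in $(\Lambda,2\Lambda]$, and let $d$ be its rank. We use the local Weyl law, which follows from short-time heat-kernel asymptotics and Karamata's theorem [15]. It states that for $b\in C(\bar\Omega)$,

$$
\sum_{\lambda_j\le\Lambda}\int b\,e_j^2=\frac{\Lambda}{2\pi}\Big(\int b+o(1)\Big).
$$

We need two consequences as $\Lambda\to\infty$, the second in the Hilbert–Schmidt norm:

$$
d^{-1}{\rm tr}(\Pi b\Pi)\to\langle b\rangle,\qquad d^{-1}\|(1-\Pi)b\Pi\|_{\rm HS}^2\to0. \tag{7}
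$$

The first is immediate. The second quantity is at most $\|b\|_\infty^2$, so by approximation we may take $b\in C^1$. For $b_{il}=\int b\,e_ie_l$, Green's formula gives

$$
(\lambda_i-\lambda_l)b_{il}=\tfrac12\int\nabla b\cdot(e_l\nabla e_i-e_i\nabla e_l).
$$

Bessel's inequality for the orthonormal systems $e_i$ and $\nabla e_i/\sqrt{2\lambda_i}$ yields

$$
\sum_i\frac{(\lambda_i-\lambda_l)^2}{\lambda_i+\lambda_l}\,|b_{il}|^2\le2\|\nabla b\|_\infty^2 .
$$

If $\lambda_l\in[(1+\eta)\Lambda,(2-\eta)\Lambda]$, it follows that $\|(1-\Pi)be_l\|^2\le10\|\nabla b\|_\infty^2/(\eta^2\Lambda)$. The remaining $l$ form a fraction $O(\eta)+o(1)$ of the window. Letting $\Lambda\to\infty$ and then $\eta\to0$ proves Eq. (7).

Let $S_\Lambda(t)$ be the $d\times d$ propagator generated by $\Pi(H+A)\Pi$. Duhamel's formula gives

$$
S(T,0)\Pi-S_\Lambda(T)=-i\int_0^TS(T,s)(1-\Pi)A(s)\Pi\,S_\Lambda(s)\,ds .
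$$

By Eq. (7) and dominated convergence, its Hilbert–Schmidt norm is $o(\sqrt d)$. Liouville's formula and Eq. (7) also give

$$
|\det S_\Lambda(T)|=\exp\int_0^T{\rm Im\,tr}(\Pi A\Pi)\,dt=e^{d\,[G(T)+o(1)]}.
$$

The arithmetic–geometric mean inequality for singular values states that $d^{-1}\|S_\Lambda\|_{\rm HS}^2\ge|\det S_\Lambda|^{2/d}$. Each window therefore contains an index $j$ with

$$
\|\Pi v_j(T)\|\ge e^{G(T)}-o(1). \tag{8}
$$

For this index $\sqrt{2\Lambda}\,\alpha_j\ge\varepsilon/\sqrt2$, and

$$
\|\nabla\psi_j(T)\|\ge\sqrt{2\Lambda}\,\|\Pi\psi_j(T)\|\ge\sqrt{2\Lambda}\,\alpha_j\|\Pi u_j(T)\|-\|\nabla\Pi\psi(T)\| .
$$

The last term tends to zero, and $u_j(T)=v_j(T)+o(1)$. This proves Eq. (4). ∎

Subsections B and C also show that the linearized flow (5) has $L^2$ operator norm at least $e^{G(T)}$. Every steady state with $\rho\not\equiv1$ is thus linearly unstable, with growth rate at least the $\Gamma$ of Eq. (3).

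## IV. Stability of the vortices

We say that a global solution *relaxes* if, as $t\to\infty$,

$$
\|n-n_*\|\to0,\qquad\|\rho-1\|_{L^1}\to0,\qquad\int_t^{t+1}\big\||\psi|-1\big\|_\infty^6\,ds\to0 .
$$

A relaxing solution loses its vortices: the fraction of $[t,t+1]$ during which $\psi$ vanishes anywhere tends to zero.

### A. Repulsive and attractive interactions

**Theorem 1.** Let $\chi\in\mathbb R$. Consider a global solution with bounded kinetic energy that does not relax. Then $G(t)\to\infty$, and the solution is unstable in the following strong sense. Let $\varepsilon,M>0$, and let $T$ satisfy

$$
G(T)>\ln(\sqrt2M/\varepsilon).
$$

There are perturbations $h\in\mathcal H$, with $\|\nabla h\|=\varepsilon$ and $\|h\|$ arbitrarily small, such that the solution with data $(\psi_0+h,n_0)$ has $\|\nabla\psi\|>M$ at some time $t\le T$.

*Proof.* Suppose that $\int_0^\infty D\,dt<\infty$. Take any $t_l\to\infty$ and consider the shifted solutions $(\psi,n)(t_l+\cdot)$ on $[0,1]$.

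The wavefunctions are bounded in $\mathcal H$, and their time derivatives are bounded in its dual. A subsequence converges in $C_tL^2$ to some $\psi_\infty\in L^\infty_t\mathcal H$. By Proposition 1(b) it also converges in $L^6_tL^\infty$.

Since $n\le n_+$, the shifted reservoirs tend to $n_*$ in $L^2$ of space-time. They also do so in $C_tL^2$, because $n_t$ is bounded in $L^2$. In the limit the rate equation reads $0=P-(\gamma_R+R|\psi_\infty|^2)n_*$, so $|\psi_\infty|\equiv1$. As $t_l$ was arbitrary, the solution relaxes, contrary to assumption.

Hence $\int_0^\infty D\,dt=\infty$, and Eq. (2) gives $G\to\infty$. If the perturbations $h=\alpha_je_j$ kept $\|\nabla\psi_j\|\le M$ on $[0,T]$ for all large $j$, then Eq. (4) would contradict the choice of $T$. ∎

The theorem covers stationary vortices and dark solitons, travelling pairs, rotating necklaces and spirals, and irregular vortex motion of bounded energy. The perturbed solutions leave any prescribed bounded set. Allowing for phase shifts, translations or rotations therefore does not restore stability.

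Relaxation itself is restrictive. It is impossible with hard walls, where $\psi$ vanishes on the boundary. In the other cases, the limit solves $i\partial_t\psi_\infty=(H+V+U(n_*))\psi_\infty$ with $|\psi_\infty|=1$. Its current $\mathbf J$ is then divergence-free, curl-free and tangent to any wall, and $\nabla\psi_\infty=i\mathbf J\psi_\infty$. In a periodic box or a simply connected Neumann cavity, $\mathbf J$ must be constant in space. There $\psi_\infty$ is a plane wave, and $V$ must be constant.

### B. Generic dynamics

A property is called *generic* if it holds for all $\psi_0$ in a dense $G_\delta$ subset of $\mathcal H$, with $n_0$ fixed.

**Theorem 2.** For every $\chi$, a generic solution either relaxes or has unbounded kinetic energy. The energy is generically unbounded with hard walls. It is also generically unbounded for every nonconstant $V$ in a periodic box or a simply connected Neumann cavity.

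*Proof.* For $M\in\mathbb N$, let $F_M$ be the set of data whose solution is global with $\|\nabla\psi\|\le M$ for all time. This set is closed by Proposition 1(a), so its boundary is closed and nowhere dense. By Baire's theorem, the complement of $\bigcup_M\partial F_M$ is a dense $G_\delta$ set.

A datum in this complement either lies in no $F_M$ or is interior to some $F_M$. In the first case its energy is unbounded. In the second case it relaxes, by Theorem 1. The last two statements follow because relaxation is impossible in those settings. ∎

For $\chi\ge0$, the two-dimensional system also has no global attractor in the energy space, in any of our geometries. To see this, apply Propositions 1(c) and 2 to the solution $\psi=0$, $n=P/\gamma_R$, for which $G=\gamma_CRt/2\gamma_R$. The images of any ball around this solution grow exponentially, so no bounded set attracts that ball.

### C. Boundary effects

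A hard wall is a permanent density hole, and this makes the energy growth quantitative.

**Theorem 3.** Assume hard walls. There is $\kappa>0$, depending only on $\Omega,\gamma_C,\gamma_R,R$ and $n_+$, with the following property. For every $\chi$, $U$ and $V$, a generic solution either collapses in finite time (possible only if $\chi<0$) or satisfies

$$
\limsup_{t\to\infty}\ \frac{\ln t}{t}\,\|\nabla\psi(t)\|^2\ge\kappa . \tag{9}
$$

*Proof.* Suppose $\|\nabla\psi\|\le M_T$ on $[0,T]$, with $M_T$ large and $T\ge4n_+/\gamma_C$. Let $\Omega_\delta$ be the layer of width $\delta$ along the wall. For small $\delta$ we have $|\Omega_\delta|\ge c_\Omega\delta$, and Hardy's inequality gives $\int_{\Omega_\delta}\rho\le C_\Omega\delta^2M_T^2$. Choose

$$
\delta=\frac{\gamma_Cc_\Omega}{2Rn_+C_\Omega M_T^2}.
$$

The rate equation can be written as $n_t+\gamma_R(n-n_*)=\gamma_C-R\rho n$. Integrating over the layer gives

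$$
\gamma_R\int_0^T\!\!\int_{\Omega_\delta}(n-n_*)\ge|\Omega_\delta|\big(\tfrac12\gamma_CT-n_+\big)\ge\tfrac14\gamma_C|\Omega_\delta|T .
$$

The Cauchy–Schwarz inequality, the bound $n\le n_+$ and Eq. (2) then yield

$$
2G(T)\ge c\,T/M_T^2-\Phi(0), \tag{10}
$$

where $c>0$ depends only on the quantities listed in the theorem.

Set $\kappa=c/2$. For $M\in\mathbb N$, let $F'_M$ be the closed set of data with global solutions obeying

$$
\|\nabla\psi(t)\|^2\le M_t^2:=M+\kappa t/\ln(e+t)\qquad\text{for all }t .
$$

Suppose $F'_M$ has an interior point. For its solution and some $\varepsilon>0$, Proposition 2 gives

$$
2G(T)\le\ln(2M_T^2/\varepsilon^2)=(1+o(1))\ln T .
$$

Equation (10) gives $2G(T)\ge(2+o(1))\ln T$, a contradiction. So each $F'_M$ is nowhere dense. Every global solution that violates Eq. (9) belongs to one of these sets. ∎

## V. Lifetime of the vortices

The perturbations used so far carry few particles. We now show that a short wave of small fixed amplitude changes the hole pattern by an amount of order one.

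Let $\Omega$ be a periodic box with sides $L_1,L_2$, and let $V,\psi_0,n_0\in H^2$. Take $\mathbf k_j=2\pi(j^2/L_1,\,j/L_2)$, so that $|\mathbf k_j\cdot\mathbf p|\to\infty$ for every reciprocal lattice vector $\mathbf p\ne0$. In this section $(\psi_j,n_j)$ is the solution with data

$$
(\psi_0+\varepsilon e^{i\mathbf k_j\cdot\mathbf r},\;n_0),\qquad0<\varepsilon\le1 .
$$

Let $D_j$ be its inhomogeneity, and let $\Phi_0$ be the value of $\Phi$ for $(\psi_0,n_0)$.

**Theorem 4.** If $\chi\ge0$, then for every $T$,

$$
\lim_{j\to\infty}\int_0^TD_j\,dt\le2\ln\frac1\varepsilon+\Phi_0 . \tag{11}
$$

If $\chi<0$, either Eq. (11) holds or $\sup_{t\le T}\|\psi_j\|_\infty\to\infty$, the supremum being taken over the interval of existence.

*Proof.* Let $\varphi(\mathbf r,t)$, $a(t)$, $\nu(\mathbf r,t)$ solve the two-wave system

$$
\begin{aligned}
i\varphi_t&=\big[H+w+f_0(|\varphi|^2,|a|^2)\big]\varphi,\\
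i\dot a&=\big\langle w+f_0(|a|^2,|\varphi|^2)\big\rangle\,a,\\
\nu_t&=P-\big[\gamma_R+R(|\varphi|^2+|a|^2)\big]\nu,
\end{aligned} \tag{12}
$$

with data $(\psi_0,\varepsilon,n_0)$. Here

$$
w=V+U(\nu)+\tfrac i2(R\nu-\gamma_C),\qquad f_0(x,y)=x+2y-1+\chi(x^2+6xy+3y^2-1).
$$

The Appendix shows that its $H^2$ solution persists as long as $\|\varphi\|_\infty$ is bounded, and for all time if $\chi\ge0$.

We work in the Wiener algebra $\mathcal W$ of absolutely convergent Fourier series. It contains $H^2$, and $e^{itH}$ acts on it isometrically. Put $\Theta=\mathbf k_j\cdot\mathbf r-|\mathbf k_j|^2t/2$, and substitute $(\varphi+ae^{i\Theta},\nu)$ into Eq. (1).

The residual in the GP equation is $\sum_{q=-2}^3r_qe^{iq\Theta}$, with $r_q\in C_t\mathcal W$ independent of $j$. Equations (12) say precisely that $r_0=0$ and $\langle r_1\rangle=0$. In $\int_0^te^{isH}(r_qe^{iq\Theta})\,ds$, the Fourier mode $\mathbf p$ of $r_q$ oscillates with frequency

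$$
\tfrac12q(q-1)|\mathbf k_j|^2+q\,\mathbf k_j\cdot\mathbf p+\tfrac12|\mathbf p|^2 .
$$

This diverges for every mode that is present. By the Riemann–Lebesgue lemma and dominated convergence in $\mathbf p$, the integral tends to zero in $\mathcal W$, uniformly in $t$. The same holds for the time integral of the reservoir residual $2R\nu\,{\rm Re}(\bar\varphi ae^{i\Theta})$.

The nonlinearities are locally Lipschitz on $\mathcal W$. Gronwall's inequality and a continuity argument thus give

$$
\|\psi_j-\varphi-ae^{i\Theta}\|_{\mathcal W}+\|n_j-\nu\|_{\mathcal W}\to0
$$

uniformly on each compact interval where Eq. (12) has a solution. If that solution breaks down by time $T$, then $\sup\|\psi_j\|_\infty\to\infty$. Otherwise $D_j$ converges uniformly on $[0,T]$ to the inhomogeneity $D$ of $\nu$.

The derivation of Eq. (2) applies to Eq. (12) with $\rho=|\varphi|^2+|a|^2$. Moreover $|a(T)|^2=\varepsilon^2e^{2G(T)}$, $\Phi(0)=\Phi_0+\varepsilon^2$ and $\Phi(T)\ge|a(T)|^2$. Hence

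$$
\int_0^TD\,dt\le2\ln\frac1\varepsilon+\Phi_0+\varepsilon^2+\ln|a(T)|^2-|a(T)|^2 .
$$

Since $\ln x-x\le-1$, Eq. (11) follows. ∎

Now start from a stationary vortex pattern, for which $D=2\Gamma>0$. Define its lifetime $\tau_j$ as the first time at which $D_j$ falls to half its initial value. For $\chi<0$, we also stop if $\|\psi_j\|_\infty$ reaches a fixed large level. Then, for small $\varepsilon$,

$$
c\ln\frac1\varepsilon\le\liminf_j\tau_j\le\limsup_j\tau_j\le\frac{2\ln(1/\varepsilon)+\Phi_0}{\Gamma}. \tag{13}
$$

The upper bound is Theorem 4. The lower bound, with $c>0$ depending on the state, follows from Gronwall's inequality in $\mathcal W$, where the seed has norm $\varepsilon$. The logarithm is therefore optimal. A rigid drift of the pattern leaves $D$ unchanged, so Eq. (13) describes an actual filling-in of the holes.

### A. Arbitrary pumping

Suppose a steady state has $N$ vortices at the centres of disjoint discs of radius $\ell$, and that $|\psi|\le r/\ell$ in each disc. Integrating Eq. (3) over the discs gives

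$$
\Gamma\ge\frac\pi6\,\gamma_C\Big(1-\frac{P_{\rm th}}P\Big)\frac{N\ell^2}{|\Omega|}. \tag{14}
$$

The three-body interaction enters this bound only through the core radius.

### B. Weak-pumping regime: repulsive vs attractive interactions

This subsection is an estimate for comparison with Ref. [8]. It is not a proof, and the theorems do not depend on it.

For $R\ll\gamma_R$ and dilute vortices, replace each core by the conservative singly charged profile, with $0\le\rho\le1$ and $\chi>-1/2$. Multiplying its radial equation by $r^2\partial_r|\psi|$ and integrating gives

$$
\int(1-\rho)^2\big[1+\tfrac23\chi(\rho+2)\big]\,d^2r=\pi .
$$

Equation (3) then becomes

$$
\Gamma\approx\frac{\pi\gamma_CR}{2\gamma_R}\,\frac{N}{|\Omega|}\,\frac1{1+\beta\chi},\qquad\tfrac43\le\beta\le2 .
$$

Changing $\chi$ from $-0.2$ to $1$ lowers this rate by a factor of about three to five. Take $\gamma_C=3$, $\gamma_R=15$, $R=0.5$ and $\chi=1$, as in Ref. [8], with one vortex per 50 units of area. Then $1/\Gamma$ is of order $10^3$, far beyond the time $12\pi$ displayed there for these parameters. Our results are thus compatible with those simulations.

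## VI. Summary and conclusion

Under uniform pumping in a bounded cavity, no three-body interaction makes a persistent vortex state of the GP–reservoir system stable. A bounded-energy solution that does not relax to uniform density is unstable, and generic solutions either relax or heat without bound. Hard walls force the growth (9) for repulsive as well as attractive interactions. In a periodic box, seeded stationary vortex patterns have the finite lifetime (13).

These results do not cover the infinite plane, shaped pumps, or models with energy relaxation, where short waves can escape or be damped. They also do not apply after adiabatic elimination of the reservoir, which forces $n$ to follow beats of arbitrarily high frequency, contrary to Sec. III B. Stable vortices must be sought by changing one of these ingredients. We have not determined whether Eq. (9) is the true heating rate, or whether it holds for generic smooth data.

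## Appendix A: The initial-value problem

**Dispersive estimate.** Write $\mathcal H^\sigma=D(H^{\sigma/2})$. On a smooth compact surface with Dirichlet or Neumann conditions, Theorem 1.1 of Ref. [16] gives

$$
\|e^{-itH}u\|_{L^p([0,1];L^q)}\le C\|u\|_{\mathcal H^{4/(3p)}},\qquad\tfrac1p+\tfrac1q=\tfrac12,\quad p>2 .
$$

The same holds on a torus [16,17], and on a rectangle by reflection. Take $(p,q)=(6,3)$ and use the embedding $W^{s,3}\subset C(\bar\Omega)$ for $s>2/3$. Since $2/9+2/3<9/10$,

$$
\|e^{-itH}u\|_{L^6([0,1];C(\bar\Omega))}\le C\|u\|_{\mathcal H^{9/10}} . \tag{A1}
$$

**Proof of Proposition 1(a,b).** For given $\psi$, the rate equation is solved pointwise, and

$$
|\nabla n(t)|\le e^{-\gamma_Rt}|\nabla n_0|+Rn_+\int_0^te^{-\gamma_R(t-s)}|\nabla\rho(s)|\,ds . \tag{A2}
$$

The map $\psi\mapsto n$ is locally Lipschitz from $Y_\tau=C([0,\tau];\mathcal H)\cap L^6([0,\tau];C(\bar\Omega))$ to $C_t(H^1\cap C)$. We also have

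$$
\|W\psi\|_{H^1}\le C(1+\|\psi\|_\infty^4)\|\psi\|_{H^1}+C\|\psi\|_\infty\|\nabla n\| ,
$$

with the corresponding bound for differences. By Eq. (A1) and Hölder's inequality in time, the Duhamel map has Lipschitz constant $O(\tau^{1/3})$ on bounded subsets of $Y_\tau$. This gives local existence, uniqueness and continuous dependence. The existence time depends only on $\|\psi_0\|_{H^1}$, $\|\nabla n_0\|$ and $n_+$.

Suppose now that $\|\nabla\psi\|\le M$. By Sobolev embedding, $\nabla\rho$ is bounded in $L^r$ for every $r<2$. By Eq. (A2), so is $\nabla n$. Thus $W\psi$ is bounded in $W^{1,r}$ for every $r<2$, and it vanishes on any hard wall. It is therefore bounded in $\mathcal H^{19/20}$.

Applying Eq. (A1) to Duhamel's formula on $I$, with and without $\mathbf 1_{H>\Lambda}$, proves (b). Equation (A2) then bounds $\|\nabla n\|$, so the solution can be continued. This completes (a).

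**Proof of Proposition 1(c).** We adapt the functional of Ref. [7]. To cover Eq. (12) as well, allow $f=\zeta(t)\rho+\chi\rho^2$ with $\zeta\ge1$ and $\zeta,\dot\zeta$ bounded, and replace $\gamma_R$ by a bounded function $\gamma(t)\ge\gamma_R$. Terms of $f$ that depend only on $t$ are removed by a phase. With $g=Rn-\gamma_C$, set

$$
E=\int\Big[\tfrac12|\nabla\psi|^2+\tfrac\zeta2\rho^2+\tfrac\chi3\rho^3+(V+U(n))\rho+\frac{|\nabla n|^2}{8n}\Big].
$$

The following differentiation is justified by spectral cutoffs, because $W\psi\in L^1_t\mathcal H$. The first four terms of $E$ contribute

$$
\int\Big[\tfrac g2|\nabla\psi|^2+\tfrac R4\nabla n\cdot\nabla\rho+g\,(V+f+U)\rho+U'(n)n_t\rho+\tfrac{\dot\zeta}2\rho^2\Big]
$$

to $\dot E$. The last term contributes

$$
-\frac R4\int\nabla n\cdot\nabla\rho-\frac18\int|\nabla n|^2\Big(\frac{\gamma+R\rho}{n}+\frac P{n^2}\Big).
$$

The cross terms cancel. Since $n$ and $\int\rho$ are bounded and $\chi\ge0$, we obtain $\dot E\le C(E+C)$. This proves (c).

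**The two-wave system.** Equation (12) is locally well posed in the algebra $H^2$. The particle-number bound controls $|a|$, and $\nu\le n_+$. Moser's product estimates give

$$
\tfrac d{dt}\big(\|\varphi\|_{H^2}+\|\nu\|_{H^2}\big)\le C(1+\|\varphi\|_\infty^4)\big(1+\|\varphi\|_{H^2}+\|\nu\|_{H^2}\big).
$$

The solution thus persists while $\|\varphi\|_{L^4_tL^\infty}$ is finite. For $\chi\ge0$, the arguments for (c) and (b) apply with $\zeta=1+6\chi|a|^2$ and $\gamma=\gamma_R+R|a|^2$. They bound this norm on every finite interval.
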